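\documentclass[preprint,aps,prd]{revtex4-2}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\Mbh}{M_{\rm bh}}
\newcommand{\Mh}{M_{\rm h}}

\begin{document}
\title{Exact threshold laws for classical and semiclassical collapse in 2D dilaton gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the mass scaling at the onset of black hole formation in two-dimensional dilaton gravity with a reflecting boundary. Classically the exponent is set by the trailing edge of the incoming pulse and is not universal. It is $(n+2)/(2n+3)$ if the flux switches off as an $n$th power, it is $1/2$ for all smooth pulses of compact support, and every value between $0$ and $1$ occurs. Semiclassically we prove that the horizon mass has no gap, and that it scales generically with the exponent $3/5$. In this model, therefore, quantum effects create universality.
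\end{abstract}

\maketitle

Black holes of arbitrarily small mass can be made by tuning the initial data of a collapsing field. Choptuik \cite{Choptuik} showed this numerically for a spherical scalar field in four-dimensional (4D) Einstein gravity. In a family of data labeled by $p$, a critical value $p^*$ separates the subcritical solutions, which disperse, from the supercritical ones, which collapse. Just above it the mass obeys $\Mbh\propto(p-p^*)^\gamma$, with the same $\gamma\approx0.37$ for every family. This universality is now traced to a self-similar critical solution with a single unstable mode \cite{Gundlach}.

Quantum effects must matter for the smallest of these black holes, and one-loop calculations on self-similar backgrounds indicate that they can open a mass gap \cite{BradyOtt,Wu}. In two-dimensional (2D) dilaton gravity the back-reaction can be included in full. Strominger and Thorlacius \cite{StromThor} derived $\gamma=1/2$ in a 2D model whose threshold is of purely quantum origin. Peleg, Bose and Parker (PBP) \cite{PBP} studied numerically a model that has a threshold both classically and semiclassically. They reported a universal classical exponent $\gamma=0.53\pm0.01$, and a quantum mass gap that depends on the data. The former has been read as an approximation to a universal value $1/2$ \cite{Lineland}, which had been suggested earlier \cite{Kiem}. (Ref.~\cite{BradyCai} mentions supporting analytic arguments by Peleg, which we have not been able to consult.) Fitkevich, Levkov and Zenkevich \cite{FLZ1} later reduced the classical model to a linear equation and studied its nearly critical solutions. To our knowledge the mass scaling has not been extracted from that equation.

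Here we solve the threshold problem of PBP analytically. Classically we obtain one formula, Eq.~(\ref{master}), that gives the mass near threshold for pulses of arbitrary shape. It shows that $\gamma$ depends on how the pulse ends, and it identifies $0.53$ as a likely finite-mass value of a slope that tends to $4/7$. Semiclassically we show that the horizon shrinks to zero size at threshold, generically with the universal exponent $3/5$, and we find the crossover between the two regimes. The Bondi mass used by PBP to define the gap has no finite limit.

We begin with the Callan-Giddings-Harvey-Strominger action \cite{CGHS} for a dilaton $\phi$ and $N$ massless scalar fields $f_i$,
\be
S_{\rm CGHS}=\frac1{2\pi}\int d^2x\sqrt{-g}\,\Big\{e^{-2\phi}\big[{\cal R}+4(\nabla\phi)^2+4\lambda^2\big]-\frac12\sum_{i=1}^N(\nabla f_i)^2\Big\}.
\ee
We set $\lambda=1$, put $X=e^{-2\phi}$, and call the Kruskal coordinates $x=x^+$ and $y=x^-$. Then $ds^2=-dx\,dy/X$, and the field equations are $\partial_x\partial_yX=-1$, $\partial_x^2X=-T_{++}(x)$ and $\partial_y^2X=-T_{--}(y)$. Write $T=T_{++}$. The initial data are given by the incoming flux $\tau(v)=T_{vv}=x^2T\ge0$, where $v=\ln x$. We assume that $T$ vanishes for $x$ below some $x_1>0$ and that the energy $E=\int\tau\,dv$ is finite. Define
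\be
P(x)=\int_0^xT\,d\bar x,\qquad Q(x)=\int_x^\infty T\,d\bar x,\qquad
m(x)=\int_x^\infty Q\,d\bar x=\int_x^\infty(\bar x-x)\,T\,d\bar x .
\ee
Thus $m(0)=E$, $xQ\le E$, and $xQ\to0$ as $x\to\infty$. Below, the sign $\simeq$ means that the ratio of the two sides tends to one.

Before the pulse arrives the geometry is the vacuum $X=-xy-K$, of mass $-K<0$. Spacetime ends at the curve $y=b(x)$ on which $X=0$, and the matter is reflected there: $T_{--}(b)\,b'^2=T$. Let $w=b+P$. Since $\partial_xX=-(y+P)$, differentiating $X(x,b(x))=0$ gives $\partial_yX=w/b'$ on the boundary. Differentiating once more gives $(w/b')'=-1-T/b'=-w'/b'$. Hence $w^2/b'$ is constant, and the initial trajectory $b=-K/x$ fixes its value:
\be\label{riccati}
b'=\frac{w^2}{K},\qquad w'=\frac{w^2}{K}+T .
\ee
This is a first integral of the second order equation solved numerically by PBP. The substitution $w=-K\psi'/\psi$ makes it linear,
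\be\label{schr}
K\psi''+T\psi=0,\qquad \psi=x\quad\mbox{for }x<x_1 .
\ee
Boundary equations of the form (\ref{riccati}) go back to Ref.~\cite{Chung}. Equation (\ref{schr}) and the following classification are due to Ref.~\cite{FLZ1}. The function $\psi$ is concave while it is positive, so there are three cases. In the subcritical case $\psi'$ decreases to a positive limit and the boundary is always timelike. In the critical case $\psi'$ decreases to zero. In the supercritical case $\psi'$ becomes negative, and the boundary turns null at the first zero, $x_0$, of $w$.

To find the mass, let $Y(x)=b(x)+P(\infty)=w+Q$, which increases from $-\infty$. Along the outgoing ray that leaves the boundary at $x_B$ we have $\partial_xX=Q(x)-Y(x_B)$. The ray therefore meets the singularity $X=0$ if $Y(x_B)>0$. If $Y(x_B)<0$ it reaches future null infinity at the retarded time $u=-\ln(-Y)$, carrying the flux $T_{uu}=Y^2T_{--}$. The Bondi mass at that time is
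\be\label{bondi}
M_{\rm Bondi}\equiv M_{\rm ADM}-\int_{-\infty}^uT_{uu}\,d\bar u=m-\frac{KY}{w},
\ee
where the right side is evaluated at $x_B$. Indeed, both sides tend to $M_{\rm ADM}=E-K$ as $x_B\to0$, and by (\ref{riccati}) both have the derivative $KYT/w^2$. In the subcritical case $w\simeq-K/x$ at large $x$, so $Y/w\to1$ and the final mass is $-K$. In the supercritical case $Y(x_0)=Q(x_0)>0$. The event horizon then leaves the boundary at the unique point $x_H<x_0$ where $Y=0$, and the final mass is $\Mbh=m(x_H)$.

We can now state the classical result. Let $T_p$ be a family of data with a common $x_1$. Suppose that it is critical at $p=p^*$, and differentiable there in the energy norm $\int|\tau|\,dv$. A star will label the critical solution. We will see that $\psi_\infty\equiv\psi_*(\infty)$ is finite, and we define
\be\label{eta}
\eta=\frac1{\psi_\infty^2}\int_0^\infty\partial_pT\big|_{p^*}\,\psi_*^2\,dx,\qquad \eps=K\eta\,(p-p^*).
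\ee
We assume that $\eta\ne0$, as is always true when $p$ is an amplitude, and we orient $p$ so that $\eta>0$. {\em Then for $p$ near $p^*$ a black hole forms if and only if $p>p^*$. Its mass tends to zero at threshold and is determined by}
\be\label{master}
\Mbh=\int_{x_H}^\infty Q\,dx,\qquad\quad I\equiv\int_{x_H}^\infty Q^2\,dx\simeq\eps .
\ee
{\em If $T_p$ is affine in $p$, the relative error in the second relation is $O(\Mbh)$.}

For the proof we use the solution $\chi$ of $K\chi''+T\chi=0$ that tends to $1$ at infinity. It satisfies
\be\label{volterra}
\chi(x)=1-\frac1K\int_x^\infty(\bar x-x)\,T\chi\,d\bar x,\qquad K\chi'(x)=\int_x^\infty T\chi\,d\bar x .
\ee
Iteration of this equation, and of the corresponding one for $\psi$, shows that $\chi$, $\psi/x$ and $\psi'$ are bounded by $e^{E/K}$. It also shows that they are locally Lipschitz functions of the data in the energy norm, uniformly in $x$. The Wronskian $D=\psi\chi'-\psi'\chi$ is constant, and evaluating it at the two ends gives $D=-\chi(0)=-\psi'(\infty)$. At $p^*$ it vanishes, so $\psi_*=\psi_\infty\chi_*$ with $0<\psi_\infty<\infty$. Integrating $K(\chi\chi_*'-\chi'\chi_*)'=(T_p-T_*)\chi\chi_*$ over $x>0$, we obtain
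\be\label{D}
D=\frac{\psi_\infty}{K}\int_0^\infty(T_p-T_*)\,\chi\chi_*\,dx\simeq\frac{\psi_\infty\,\eps}{K^2}.
\ee
For an affine family the relative error here is $O(\eps)$.

Choose $x_a$ with $0<m_*(x_a)<K/2$. Then $\psi_*'>0$ on $[0,x_a]$. For $p$ near $p^*$ we therefore have $\psi'>0$ on that interval, and also $m(x_a)<K/2$. For $x\ge x_a$, Eq.~(\ref{volterra}), followed inward from infinity, shows that $\chi$ is positive and nondecreasing, with
\be\label{bounds}
1-\frac mK\le\chi\le1,\qquad Q\le\frac{K\chi'}{\chi}\le\frac{Q}{1-m/K}.
\ee
If $D<0$, the identity $(\psi/\chi)'=-D/\chi^2$ keeps $\psi$ positive, so that $\psi'\ge-D$ and the solution is subcritical. If $D>0$, then $\psi'(\infty)<0$ and it is supercritical. Together with (\ref{D}) this proves the first assertion.

The function $K\chi'/\chi-Q$ vanishes at infinity and has the derivative $-K(\chi'/\chi)^2$. Adding it to $Y=Q-K\psi'/\psi$ gives the exact relation
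\be\label{exact}
Y(x)+\frac1K\int_x^\infty\Big(\frac{K\chi'}{\chi}\Big)^2d\bar x=\frac{KD}{\psi\chi}.
\ee
At $p^*$ this shows that $Y(x_a)<0$. Hence $x_H>x_a$ and $\Mbh\le m(x_a)$ for $p$ slightly above $p^*$. Since $m_*(x_a)$ can be chosen as small as we like, $\Mbh\to0$. At $x=x_H$, Eqs.~(\ref{bounds}) and (\ref{exact}) give
\be\label{sandwich}
I\le\frac{K^2D}{\psi(x_H)\chi(x_H)}\le\frac{I}{(1-\Mbh/K)^2}.
\ee
It remains to evaluate $\psi\chi$ at $x_H$, a point that may recede to infinity. The ratio $\psi/\chi$ equals $\psi_\infty+O(\eps)$ at $x_a$, and it decreases by at most $4Dx_H$ between $x_a$ and $x_H$. In particular $\psi\chi$ is bounded at $x_H$, so $D=O(I)$ by (\ref{sandwich}). Moreover $x_HI\le x_HQ(x_H)\Mbh\le E\Mbh$. Thus $Dx_H$ and $\eps$ are both $O(\Mbh)$, and $\psi\chi=\psi_\infty+O(\Mbh)$ at $x_H$. Inserting this and (\ref{D}) in (\ref{sandwich}) completes the proof. It follows also that the final Bondi mass jumps by exactly $K$ across the threshold, which is the radiation energy deficit observed by PBP (see also Ref.~\cite{FLZ1}).

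According to (\ref{master}), the bulk of the pulse fixes only $p^*$ and the constant $\eta$. The form of the scaling law is fixed by the tail. Suppose that the pulse ends at $v_2=\ln x_2$, with $\tau\simeq c\,s^n$ as $s=v_2-v\to0^+$. Here $n>-1$ is fixed, $c>0$ and $v_2$ may vary continuously with $p$, and the limit is uniform in $p$. If $s$ is evaluated at $x_H$, then
\be\label{edge}
x_2Q\simeq\frac{c\,s^{n+1}}{n+1},\qquad \Mbh\simeq\frac{c\,s^{n+2}}{(n+1)(n+2)},\qquad x_2I\simeq\frac{c^2s^{2n+3}}{(n+1)^2(2n+3)} .
\ee
Eliminating $s$ gives
\be\label{power}
\Mbh\simeq\frac{c}{(n+1)(n+2)}\left[\frac{(n+1)^2(2n+3)\,x_2\,\eps}{c^2}\right]^{\gamma},\qquad \gamma=\frac{n+2}{2n+3}.
\ee
A square pulse has $\gamma=2/3$, a triangular pulse $3/5$, and a $\sin^2$ pulse $4/7$. If instead the flux decays exponentially, $\tau\simeq c\,e^{-\sigma v}$ with fixed $\sigma>0$, then $Q\simeq c\,x^{-1-\sigma}/(1+\sigma)$ and
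\be\label{expo}
\Mbh\simeq\frac{c}{\sigma(1+\sigma)}\left[\frac{(1+\sigma)^2(1+2\sigma)\,\eps}{c^2}\right]^{\gamma},\qquad \gamma=\frac{\sigma}{1+2\sigma}.
\ee
Placing the boundary at a positive value of $X$, as in Ref.~\cite{FLZ1}, only adds a constant to $X$. The same laws then hold for the excess of the mass over its minimum.

An exact solution of Ref.~\cite{FLZ1} provides a check. With $K=1$ it reads $T=3/[(x-p)^2+1]^2$ and $\psi=x(1+p^2-px)/[(x-p)^2+1]^{1/2}$, and it has $p^*=0$. (This pulse extends to $x=0$, but it is bounded there and the formulas for $Y$ and $\Mbh$ still apply.) For $1\ll x\ll1/p$ the leading terms of $Y=Q-\psi'/\psi$ are $p-1/(5x^5)$, while $m\simeq1/(2x^2)$. Hence $\Mbh\simeq\frac12(5p)^{2/5}$. Equation (\ref{eta}) gives $\eta=\int_0^\infty6x(1+x^2)^{-4}dx=1$, so this is exactly (\ref{expo}) with $\sigma=2$ and $c=3$.

A weak form of universality survives. {\em For every $C^\infty$ family with support in a fixed compact interval,}
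\be\label{smooth}
\frac{\ln\Mbh}{\ln\eps}\to\frac12,\qquad\mbox{but}\qquad\frac{\Mbh}{\sqrt\eps}\to0 .
\ee
To see this, let $x_2$ be the end of the critical pulse. The Cauchy-Schwarz inequality gives $\Mbh\le[I\max(x_2-x_H,0)]^{1/2}+m(x_2)$. The last term is $O(\eps)$ because $m_*(x_2)=0$, and we have shown that $x_H$ eventually exceeds any $x_a<x_2$. This proves the second limit. For a lower bound we use the Landau-Kolmogorov inequality on a half-line \cite{Kwong}. It states that $\|f'\|\le C_j\|f\|^{1-1/j}\|f^{(j)}\|^{1/j}$ in the supremum norm, for each $j\ge2$. Applied to $m$ on $[x_H,\infty)$ it gives $Q(x_H)\le{\rm const}\times\Mbh^{1-1/j}$. Hence $I\le{\rm const}\times\Mbh^{2-1/j}$ for every $j$, and the first limit follows. Such families have $\gamma=1/2$, but none of them obeys a pure power law.

Outside this class the scaling law can be prescribed almost at will. {\em Let $J(m)$ be convex, positive and smooth for $m>0$, with $J(0)=J'(0)=0$. Then there is a family for which $\Mbh\simeq J^{-1}(\eps)$.} To construct it, solve $dm/dx=-J'(m)$ for $x\ge1$ with $m(1)=m_1$, and continue $m$ by zero if it vanishes. The flux $T=J''(m)J'(m)\ge0$ on $x>1$ then has $Q=J'(m)$ and $\int_x^\infty Q^2d\bar x=J(m(x))$. Its energy is $m_1+J'(m_1)$, which is less than $K$ for small $m_1$. It is then subcritical, because $\psi'\ge1-E/K$. Now add $p$ times a nonnegative bump supported in $(x_1,1)$. By (\ref{riccati}) the result is supercritical for large $p$. The subcritical and supercritical sets are open, so there is a critical $p^*$, and it has $\eta>0$. Equation (\ref{master}) becomes $J(\Mbh)\simeq\eps$, and the claim follows from the concavity of $J^{-1}$. The choice $J=m^{1/\gamma}$ gives any exponent $0<\gamma<1$.

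We can now interpret the value $0.53$. The text of Ref.~\cite{PBP} gives no formula for its profiles. The companion paper \cite{BPP2} uses $\tau=2A\Gamma\sin^2(\pi\Gamma v)$ for $0<v<1/\Gamma$, with $K\approx1$, and finds the threshold $A\approx1.5$ at $\Gamma=0.2$. PBP quote $A^*\approx1.546$ at $\Gamma=0.2$ for their first family, so we take it to be the same. Then $\tau=cs^2[1+O(s^2)]$ with $c=2\pi^2A\Gamma^3\approx0.244$. Keeping the next order in $x=x_2e^{-s}$ multiplies the three expressions in (\ref{edge}) by $1+3s/4$, $1-s/5$ and $1+7s/16$, respectively. With $\mu=(12\Mbh/c)^{1/4}$ this gives
\be\label{correction}
x_2\,\eps=\frac{c^2\mu^7}{63}\Big[1+\frac{63}{80}\,\mu+O(\mu^2)\Big].
\ee
To this order the slope of $\ln\Mbh$ against $\ln\eps$ is $\frac47(1-9\mu/80)\approx\frac47(1-0.30\,\Mbh^{1/4})$. It equals $0.52$ at $\Mbh=10^{-2}$ and $0.54$ at $\Mbh=10^{-3}$. A straight-line fit through masses of this size would give about $0.53$, although the exponent is $4/7\approx0.571$.

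We turn to the semiclassical theory. Its action \cite{BPP1} contains the Polyakov term and a local counterterm,
\be
S_{\rm eff}=S_{\rm CGHS}-\frac{\kappa}{8\pi}\int d^2x\sqrt{-g}\,{\cal R}\,\frac1{\nabla^2}\,{\cal R}
+\frac{\kappa}{2\pi}\int d^2x\sqrt{-g}\,\big[(\nabla\phi)^2-\phi{\cal R}\big],
\ee
with $\kappa=N\hbar/12$. We write $k=\kappa/4$ for the Hawking flux. Like PBP, we take no incoming quantum radiation, and we work in the large $N$ limit in which the boundary lies at $X\to0^+$ and the moving mirror term drops out. The equations in this limit are derived in Ref.~\cite{BPP2}. They are
\be\label{semi}
\partial_xX=-(y+V),\qquad V=P+\frac kx,\qquad U\equiv V'=\frac{\tau-k}{x^2},
\ee
together with the reflection law $b'^2\,\partial_y^2X=-U$ and the outgoing flux $T_{uu}=k-Y^2\partial_y^2X$. As before, $Y=b+P(\infty)=-e^{-u}$. The initial vacuum has $b=-a/x$ with $a>k$, and its mass relative to the ground state is $k\ln(a/k)-a+k$.

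The derivation of (\ref{riccati}) now applies with $V$ in place of $P$. Setting $w=b+V$, we find
\be\label{qriccati}
b'=\frac{w^2}K,\qquad w'=\frac{w^2}K+U,\qquad K=\frac{(a-k)^2}{a}.
\ee
A Riccati equation also governs a related one-loop model \cite{FLZ2}. Equation (\ref{qriccati}) is a first integral of Eq.~(25) of Ref.~\cite{BPP2}. (As reproduced in Eq.~(7) of the arXiv version of Ref.~\cite{PBP}, that equation lacks a factor of 2 in its last $\kappa$ term. The factor is needed for $b=-a/x$ to be a vacuum solution.) The Bondi mass becomes
\be\label{qbondi}
M_{\rm Bondi}=m-\frac{KY}{w}+k\ln\Big(\!-\frac{xY}{k}\Big),\qquad Y=w+Q-\frac kx .
\ee
Indeed, the derivative of this expression is $KYU/w^2+kY'/Y=-T_{uu}\,du/dx$, and its limit as $x\to0$ is $E+k\ln(a/k)-a+k=M_{\rm ADM}$.

From now on $\tau_p(v)$ is $C^1$ in $v$ and $p$ and is supported in a fixed interval $x_1\le x\le x_2$. A black hole forms when the boundary meets the apparent horizon $y=-V(x)$, that is, when $w$ has a first zero $x_0$. A negative $w$ cannot reach zero while $U\le0$, so $x_0\le x_2$. We consider only rays that leave the boundary before $x_0$, so no prescription for the end of evaporation is needed. Beyond $x_0$ we continue $w$ and $b$ by (\ref{qriccati}), purely as auxiliary functions.

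We measure the black hole by its {\em horizon mass} $\Mh$, the supremum of $X$ over the trapped points, $\partial_xX\le0$, on these rays. This scalar is the 2D counterpart of the largest area reached by the apparent horizon. For a static classical black hole the value of $X$ on the horizon is the mass \cite{Witten}, and for $k=0$ the definition gives exactly $\Mbh$.

{\em The horizon mass has no gap.} Let $p_q^*$ be a threshold value, that is, a limit of both subcritical and supercritical values of $p$. The critical solution has $w_*\le0$, and $w$ depends differentiably on $p$. Hence the maximum $\bar w$ of $w$ on $[x_1,x_2]$ is $O(|p-p_q^*|)$ for the supercritical solutions. Let $(x,y)$ be a trapped point on the ray $y=b(x_B)$. We may take $x\le x_2$: since $V$ decreases beyond $x_2$, a trapped point with $x>x_2$ is preceded on its ray by a trapped point at $x_2$ with larger $X$. Trapping means $y\ge-V(x)$, so
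\be
\frac1K\int_{x_B}^xw^2\,d\bar x=b(x)-y\le w(x)\le\bar w .
\ee
Along the ray $\partial_xX=(b-y)-w$. Integrating from the boundary and applying the Cauchy-Schwarz inequality to the second term, we get
\be\label{nogap}
\Mh\le x_2\bar w+\sqrt{Kx_2\bar w}=O\big(|p-p_q^*|^{1/2}\big).
\ee
This bound holds for every such family, with no genericity assumption.

To obtain the exponent, observe that $w_*$ touches zero from below at some point $x_*=e^{v_*}$. There $w_*=w_*'=0$ and $w_*''\le0$, so by (\ref{qriccati})
\be
\tau(v_*)=k,\qquad \beta\equiv-\frac{d\tau}{dv}(v_*)\ge0 .
\ee
The critical event thus occurs when the incoming flux falls to the Hawking flux. Put $\psi=\exp(-\int w\,dx/K)$ and define, in analogy with (\ref{eta}),
\be\label{etaq}
\eta_q=\frac1{\psi_*(x_*)^2}\int_0^{x_*}\partial_pT\big|_{p_q^*}\,\psi_*^2\,dx,\qquad \eps=K\eta_q\,(p-p_q^*).
\ee
We call the family generic if $x_*$ is unique, $\beta>0$, and $\eta_q\ne0$, and we again take $\eta_q>0$. These conditions hold automatically when $p$ is the amplitude of a pulse with a single hump and nonzero slope on both flanks. In that case $\tau$ must exceed $k$ before $w$ can vanish, so $x_*$ is the one point on the falling flank where $\tau=k$. {\em For every generic family,}
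\be\label{threefifths}
\Mh\simeq\frac13\Big(\frac2\beta\Big)^{1/5}\big(5x_*\eps\big)^{3/5}.
\ee

To prove this, let $L(p)$ be the simple zero of $U$ near $x_*$, and let $\delta(p)=w(L)$. Differentiating (\ref{qriccati}) with respect to $p$ gives $(\psi^2\partial_pw)'=\psi^2\partial_pT$. Therefore
\be\label{ddelta}
\frac{d\delta}{dp}=\frac1{\psi(L)^2}\int_0^L\partial_pT\,\psi^2dx+\frac{\delta^2}{K}\frac{dL}{dp},
\ee
and $K\delta\simeq\eps$. Away from $x_*$ the function $w$ stays negative by continuity. Near $x_*$ it increases for $x<L$, and it cannot rise to zero for $x>L$. So there is no black hole if $\delta<0$, while for $\delta>0$ there is one, with $x_0<L$.

The apparent horizon reaches its smallest $y$, namely $y_0=-V(L)$, at $x=L$. On the ray from $x_B<x_0$ we have $\partial_yX=K/w(x_B)+x_B-x<0$. The value of $X$ at a trapped point is thus no larger than its value on the horizon at the same $x$. Along the horizon $dX/dx=-U\partial_yX$, which has the sign of $U$. Hence $\Mh=X(L,y_0)$.

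Let $q(x)=V(L)-V(x)$, and let the ray $y=y_0$ leave the boundary at $x_H$. Then $x_H<x_0$, because $b(x_0)-y_0=q(x_0)>0$. Also $\ell=L-x_H\to0$ at threshold, because $b_*$ is strictly increasing. On $[x_H,L]$ we have $q+w=b-y_0$, which rises from $0$ to $\delta$, and so $\int_{x_H}^Lw^2dx=K\delta$. By the triangle inequality, the $L^2$ norm of $q$ on this interval differs from $\sqrt{K\delta}$ by at most $\delta\sqrt\ell$. We conclude that
\be\label{qmaster}
\Mh=\int_{x_H}^Lq\,dx,\qquad\quad\int_{x_H}^Lq^2\,dx\simeq\eps .
\ee
This is the classical law (\ref{master}) with the flux replaced by its excess over the Hawking flux. Whatever the tail of the pulse, that excess vanishes linearly at $L$. Explicitly, $q\simeq\alpha(L-x)^2$ with $\alpha=\beta/(2x_*^3)$. Then $\Mh\simeq\alpha\ell^3/3$ and $\eps\simeq\alpha^2\ell^5/5$, which proves (\ref{threefifths}).

Two other masses have been used in this context, and both can now be computed. Strominger and Thorlacius \cite{StromThor} use the incoming energy $M_{\rm in}$ that crosses the event horizon, and we adapt their equal area argument. Put $x-L=\zeta\sqrt{\delta/\alpha}$. For bounded $\zeta$, Eq.~(\ref{qriccati}) gives $w=O(\delta)$ and $b-y_0=\delta+O(\delta^{5/2})$, so $x_0$ corresponds to $\zeta\to-1$. On the ray that leaves the boundary at $\zeta_B<-1$ we then have
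\be
X=\frac{\delta^{3/2}}{\alpha^{1/2}}\left[\int_{\zeta_B}^\zeta(\bar\zeta^2-1)\,d\bar\zeta+o(1)\right].
\ee
The local minimum of the integral, at $\zeta=1$, is positive for $\zeta_B<-2$ and negative for $\zeta_B>-2$. Earlier rays escape, since $\partial_yX<0$. In the limit the event horizon therefore runs from $\zeta=-2$ to $\zeta=1$. The flux in this interval tends to $k$, so
\be
M_{\rm in}\simeq3k\left(\frac{2x_*\eps}{K\beta}\right)^{1/2}.
\ee
This mass is also gapless, and it has the exponent found in Ref.~\cite{StromThor}.

PBP use instead the Bondi mass $M^{(i)}$ on the ray $y=y_0$. On that ray $Y=-k\theta/L$, where $\theta=1-LQ(L)/k$. The number $\theta$ is positive at threshold, because $Y_*(x_*)\le Y_*(x_2)\le-k/x_2$. Since $w(x_H)=-q(x_H)$, Eq.~(\ref{qbondi}) gives exactly
\be\label{Mi}
M^{(i)}=m(x_H)+k\ln\frac{\theta x_H}{L}-\frac{Kk\theta}{L\,q(x_H)} .
\ee
The first two terms have finite limits, while $q(x_H)\simeq\alpha\ell^2\to0$. For every generic family, therefore,
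\be\label{diverge}
M^{(i)}\simeq-Kk\theta\Big(\frac2\beta\Big)^{1/5}\big(5x_*\eps\big)^{-2/5}\to-\infty .
\ee
The divergence is caused by the blueshift of radiation reflected from the nearly null boundary. Classically it is offset by the infinite redshift at $Y=0$, but for $k>0$ the boundary turns null at a finite retarded time. The same blueshift makes the outgoing flux diverge on the subcritical side, as found in Ref.~\cite{BPP2}. Near threshold $M^{(i)}$ is dominated by this burst and does not measure the size of the black hole.

Finally we connect the classical and quantum laws. Let $p$ be the amplitude of a single-humped pulse as above, ending at $x_2$ with $d\tau/ds\simeq nc\,s^{n-1}$ and $n>1$. Let $k$ and $p-p_q^*$ tend to zero at any relative rate. The solution of (\ref{qriccati}) is continuous in $k$ and $p$ on $[x_1,x_2]$, so $p_q^*\to p^*$, $\eta_q\to\eta$, and $L,x_H\to x_2$. The derivative $dL/dp$ in (\ref{ddelta}) stays bounded, so (\ref{qmaster}) holds uniformly. The point $L$ lies at $s=s_q\simeq(k/c)^{1/n}$. If $x_H$ lies at $s=rs_q$, then (\ref{qmaster}) becomes
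\be\label{crossover}
\Mh\simeq k\,s_q^2\int_1^rh\,d\xi,\qquad x_2\,\eps\simeq k^2s_q^3\int_1^rh^2\,d\xi,\qquad h(\xi)=\int_1^\xi(t^n-1)\,dt .
\ee
This curve depends on the shape of the pulse only through $n$. It reduces to the classical law (\ref{power}) for $r\to\infty$ and to the quantum law (\ref{threefifths}) for $r\to1$. The change occurs at $\Mh\sim k(k/c)^{2/n}$.

The Bondi mass leaves the classical curve much sooner. Let $k\to0$ with $\eps/k$ fixed. Then $r\to\infty$, $\theta\to1$, and $m(x_H)\simeq\Mh\propto k^\gamma$, so the logarithmic term in (\ref{Mi}) is negligible. Using $\Mh\,q(x_H)\simeq\eps/\gamma$, which follows from (\ref{edge}), we obtain
\be
\frac{M^{(i)}}{\Mh}\to1-\frac{\gamma Kk}{x_2\,\eps},\qquad\gamma=\frac{n+2}{2n+3}.
\ee
For the $\sin^2$ pulse the two terms are equal at $\Mh=(c/12)(9K\kappa/c^2)^{4/7}$. This is $0.026$ for $\kappa=10^{-2}$ and $0.007$ for $\kappa=10^{-3}$. The gaps reported by PBP for these values of $\kappa$ are $0.014$ and $0.0037$, and their ratio, $3.8$, is close to $10^{4/7}\approx3.7$. This suggests that their computation detected the scale $\kappa^{4/7}$. We have not, however, found the reason why it showed a plateau, which Eq.~(\ref{diverge}) excludes as the limiting behavior.

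Our semiclassical results concern the equations used by PBP, in which $N\to\infty$ is taken before $p\to p_q^*$. At finite $N$ the moving mirror term and the fluctuations of the flux become important sufficiently close to threshold \cite{BPP2}, and we make no claim about that regime. Nor do our results bear on the gaps of Refs.~\cite{BradyOtt,Wu}, which arise from quantum perturbations of a self-similar critical solution in higher dimensions.

To summarize, one pair of integrals, Eq.~(\ref{master}) or (\ref{qmaster}), controls the onset of black hole formation in this model. Classically the integrals probe the end of the pulse, and the exponent can take any value between $0$ and $1$. Semiclassically they probe the point where the incoming flux drops through the Hawking flux. The horizon mass then vanishes continuously at threshold, with the exponent $3/5$ for all generic data.

\begin{thebibliography}{99}

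\bibitem{Choptuik} M. W. Choptuik, Phys. Rev. Lett. {\bf 70}, 9 (1993).

\bibitem{Gundlach} C. Gundlach, Phys. Rep. {\bf 376}, 339 (2003), gr-qc/0210101.

\bibitem{BradyOtt} P. R. Brady and A. C. Ottewill, Phys. Rev. D {\bf 58}, 024006 (1998).

\bibitem{Wu} M. Toma\v{s}evi\'c and C.-H. Wu, JHEP {\bf 04} (2026) 151, arXiv:2509.03584; C.-H. Wu, arXiv:2606.17135 and arXiv:2610.20705.

\bibitem{StromThor} A. Strominger and L. Thorlacius, Phys. Rev. Lett. {\bf 72}, 1584 (1994), hep-th/9312017.

\bibitem{PBP} Y. Peleg, S. Bose and L. Parker, Phys. Rev. D {\bf 55}, 4525 (1997), gr-qc/9608040.

\bibitem{Lineland} D. Grumiller and R. Meyer, ``Ramifications of Lineland'', hep-th/0604049.

\bibitem{Kiem} Y. Kiem, ``Phase transition in spherically symmetric gravitational collapse of a massless scalar field'', hep-th/9407100.

\bibitem{BradyCai} P. R. Brady and M. J. Cai, ``Critical phenomena in gravitational collapse'', gr-qc/9812071.

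\bibitem{FLZ1} M. Fitkevich, D. Levkov and Y. Zenkevich, JHEP {\bf 04} (2017) 108, arXiv:1702.02576.

\bibitem{CGHS} C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. D {\bf 45}, R1005 (1992).

\bibitem{Chung} T. D. Chung and H. Verlinde, Nucl. Phys. {\bf B418}, 305 (1994); S. R. Das and S. Mukherji, Mod. Phys. Lett. A {\bf 9}, 3105 (1994).

\bibitem{Kwong} M. K. Kwong and A. Zettl, {\em Norm Inequalities for Derivatives and Differences}, Lecture Notes in Mathematics Vol.~1536 (Springer, Berlin, 1992).

\bibitem{BPP2} S. Bose, L. Parker and Y. Peleg, Phys. Rev. D {\bf 54}, 7490 (1996), hep-th/9606152. We use Eqs.~(14), (20)--(23), (27)--(29), (32) and (34)--(36) of the arXiv version.

\bibitem{BPP1} S. Bose, L. Parker and Y. Peleg, Phys. Rev. D {\bf 52}, 3512 (1995).

\bibitem{FLZ2} M. Fitkevich, D. Levkov and Y. Zenkevich, JHEP {\bf 06} (2020) 184, arXiv:2004.13745.

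\bibitem{Witten} E. Witten, Phys. Rev. D {\bf 44}, 314 (1991).

\end{thebibliography}

\end{document}
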